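\documentclass[a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{convention}[proposition]{Convention}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\Int}{Int}
\newcommand{\IntR}{\Int(R)}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}

\title[Split absolutely irreducible polynomials: a short proof]
{A short proof of the characterization of split absolutely irreducible
integer-valued polynomials}
\author{Claude}
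\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $R$ be a discrete valuation domain with finite residue field.
  Frisch, Nakato and Rissner determined the absolutely irreducible
  integer-valued polynomials that split over $R$. Up to units, there is
  exactly one for each balanced subset of $R$, namely the equalizing
  polynomial of the set divided by its fixed divisor.

  We give a short, self-contained proof of this theorem that rests on
  two extremal choices. A closest pair of roots whose exponents differ
  in sign yields the existence, positivity and uniqueness of the
  multiplicities all at once. A maximal balanced subset of the roots
  shows that there are no other split absolutely irreducible
  polynomials with roots in $R$.
\end{abstract}

\maketitle

\section{Introduction}

When factorization in a domain is not unique, a power of an irreducible
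element may have irreducible divisors that are not associated to that
element. The irreducible elements whose powers all factor uniquely are
called absolutely irreducible, or strong atoms~\cite{CK}. We are
concerned with such elements in the ring
\[
  \IntR=\{F\in K[x]\mid F(R)\subseteq R\},
\]
where $(R,M)$ is a discrete valuation domain with finite residue field
and quotient field $K$.

Frisch, Nakato and Rissner~\cite[Theorem~2]{FNR} decided which of the
polynomials
\[
  F=c^{-1}f,\qquad f=\prod_{s\in S}(x-s)^{h_s},\qquad S\subseteq R,
\]
are absolutely irreducible in $\IntR$. The root set $S$ must be
balanced (Definition~\ref{def:balanced}), $f$ must be its equalizing
polynomial (Definition~\ref{def:equalizing}), and $c$ must generate the
fixed divisor of $f$; and these conditions suffice. We reprove this as
Theorem~\ref{thm:char}, including the fact that the equalizing
polynomial exists and is unique. No result from the literature is used
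in the proof.

For background on integer-valued polynomials and on factorization,
see~\cite{CC} and~\cite{GH}, respectively. Nakato~\cite{Nakato}
constructed irreducible integer-valued polynomials that are not
absolutely irreducible, and Frisch and Nakato~\cite{FN} found a
criterion for the case of a square-free denominator. Rissner and
Windisch~\cite{RW} proved that all $\binom{x}{n}$ with $n\ge1$ are
absolutely irreducible in $\Int(\Z)$. Apart from~\cite{FNR}, the closest
work is that of Hiebler, Nakato and Rissner~\cite{HNR}. They reduce
absolute irreducibility in $\IntR$, for split and non-split polynomials
alike, to the vanishing of a certain kernel. Their criterion does not by
itself tell for which roots and multiplicities the kernel vanishes.

The proof in~\cite{FNR}, the only one we know of, has five main
ingredients: the description of the prime spectrum of $\IntR$, an
algorithm that attaches a partition of $R$ to any finite set, a finitely
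additive measure on $R$, a recursive construction of the multiplicities,
and an inductive proof, based on two determinant lemmas, that the
so-called partition matrix is non-singular. We need none of these.

Our argument runs as follows. Section~\ref{sec:prelim} contains two
elementary lemmas on the divisors of powers of a polynomial, and
Section~\ref{sec:balanced} recalls balanced sets. The multiplicities
belonging to a balanced set $S$ have to satisfy $|S|-1$ homogeneous
linear equations, so there is a non-zero solution. By looking at a
closest pair of roots with exponents of different sign, we see that
every non-zero solution is strictly positive or strictly negative
(Proposition~\ref{prop:sign}). This gives existence and uniqueness
together, and evaluation at $|S|$ explicit points then proves absolute
irreducibility (Theorem~\ref{thm:construction}). For the converse, we
take any maximal balanced subset of the roots of $F$ and show that its
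polynomial divides a power of $F$ (Lemma~\ref{lem:maximal}). The steps
that have a precedent in earlier work are credited where they occur.

\section{Preliminaries}\label{sec:prelim}

\begin{convention}
  From here on, $(R,M)$ is a discrete valuation domain with finite
  residue field, $K$ is its quotient field, $\pi$ is a generator of $M$,
  and $v$ is the valuation with $v(\pi)=1$ and $v(0)=\infty$. We put
  $M^0=R$ and $\N=\{1,2,\dots\}$. Divisibility of polynomials refers to
  $\IntR$ unless we say otherwise. We write $F\approx G$ if $F$ and $G$
  are associated in $\IntR$, which means that they differ by a factor
  that is a unit of $R$.
\end{convention}

\subsection{Integer-valued polynomials}

The \emph{fixed divisor} of $F\in\IntR$ is the ideal of $R$ generated by
$F(R)$. Its generators are the elements of valuation
$\min_{r\in R}v(F(r))$. The following observation will be used
repeatedly.

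\begin{remark}\label{rem:unit}
  If $F\in\IntR$ takes a unit value at $w\in R$, then so does every
  divisor $G$ of a power of $F$. Indeed, $F^N=GH$ exhibits the unit
  $F(w)^N$ as a product of the two elements $G(w)$ and $H(w)$ of $R$.
\end{remark}

\subsection{Absolute irreducibility and divisors of powers}

\begin{definition}
  An irreducible $F\in\IntR$ is \emph{absolutely irreducible} if, for
  every $N\in\N$, each factorization of $F^N$ into irreducibles consists
  of $N$ factors associated to $F$.
\end{definition}

The next lemma is standard, cf.~\cite[Proposition~2.12]{FNR}.

\begin{lemma}\label{lem:powers}
  A non-constant $F\in\IntR$ is absolutely irreducible if and only if
  every divisor of a power of $F$ is associated to $F^\ell$ for some
  $\ell\ge0$.
\end{lemma}

\begin{proof}
  Let $F$ be absolutely irreducible. Then $F$ takes a unit value
  somewhere on $R$, as otherwise $F=\pi\cdot(F/\pi)$ would be a proper
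  factorization. By Remark~\ref{rem:unit}, the constant divisors of
  powers of $F$ are units. By induction on the degree, the non-constant
  ones are therefore products of irreducibles. If $F^N=GH$, factor $G$
  and $H$ in this way; all the irreducibles that occur are associated
  to~$F$.

  Conversely, assume the condition on divisors. Comparing degrees shows
  that $F$ is irreducible. Every irreducible divisor of $F^N$ is
  associated to a power of $F$, hence to $F$, and comparing degrees
  again shows that every factorization of $F^N$ has $N$ factors.
\end{proof}

The following lemma takes the place of the prime ideals used
in~\cite[Section~2.2]{FNR}. A high power of $F$ is used in a similar way
to clear denominators in~\cite[Proposition~4.9]{HNR}.

\begin{lemma}\label{lem:divides}
  Let $F,G\in\IntR$ be non-zero. Assume that $G$ divides a power of $F$
  in $K[x]$, and that $F(r)\in M$ for all $r\in R$ with $G(r)\in M$.

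  Then $G$ divides a power of $F$ in $\IntR$.
\end{lemma}

\begin{proof}
  Write $F^k=GH$ with $H\in K[x]$, and choose $j\in\N$ with
  $\pi^jH\in R[x]$. Let $r\in R$. If $F(r)\in M$, then
  $F(r)^jH(r)\in\pi^jH(r)R\subseteq R$. If not, then $G(r)$ is a unit
  and already $H(r)=F(r)^k/G(r)$ lies in $R$. Thus $F^jH\in\IntR$, and
  $F^{j+k}=G\cdot F^jH$.
\end{proof}

\section{Balanced sets and their partition matrices}\label{sec:balanced}

The notions in this section are those of
\cite[Definitions~4.2 and~5.5]{FNR}.

\begin{definition}\label{def:balanced}
  Let $S\subseteq R$ be finite and non-empty. For $s\in S$, let $n_s$ be
  the least integer $n\ge0$ with $(s+M^n)\cap S=\{s\}$, and call
  $B_s=s+M^{n_s}$ the \emph{block} of $s$. The set $S$ is
  \emph{balanced} if its blocks cover $R$.
\end{definition}

\begin{remark}\label{rem:blocks}
  \begin{enumerate}
  \item For distinct $s,t\in S$ we have $v(s-t)<n_s$, and so
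    \begin{equation}\label{eq:block}
      v(r-t)=v(s-t)\qquad\text{for all } r\in B_s.
    \end{equation}
    Since $v(s-t)<n_t$ as well, $B_s$ and $B_t$ are disjoint.
  \item A residue class of a power of $M$ that contains exactly one
    element of $S$ lies in the block of that element. Hence $S$ is
    balanced as soon as such classes cover $R$. In particular, every
    singleton is balanced.
  \end{enumerate}
\end{remark}

\begin{definition}\label{def:matrix}
  The \emph{partition matrix} $A=(a_{s,t})_{s,t\in S}$ of a balanced set
  $S$ is given by $a_{s,s}=n_s$ and $a_{s,t}=v(s-t)$ for $s\ne t$. We
  call a vector $\bk=(k_s)_{s\in S}\in\Z^S$ \emph{equalizing} if all
  entries of $A\bk$ are equal.
\end{definition}

In each block $B_s$ we mark the point $w_s=s+\pi^{n_s}$.
By~\eqref{eq:block}, we have $a_{s,u}=v(w_s-u)$ for all $s,u\in S$, that
is,
\begin{equation}\label{eq:row}
  (A\bk)_s=\sum_{u\in S}k_u\,v(w_s-u).
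\end{equation}
So $\bk$ is equalizing precisely when $\prod_{u\in S}(x-u)^{k_u}$ has
the same valuation at all the marked points.

\section{Absolutely irreducible polynomials from balanced sets}

\subsection{The multiplicities}

\begin{proposition}\label{prop:sign}
  Let $S\subseteq R$ be balanced.

  Then the equalizing vectors are exactly the integer multiples of a
  single vector $\bm\in\N^S$. The entries of $\bm$ have greatest common
  divisor~$1$.
\end{proposition}

\begin{proof}
  We claim that if one entry of an equalizing vector $\bk$ is positive,
  then all entries are. Suppose not. Among the pairs $s,t\in S$ with
  $k_s>0\ge k_t$, choose one for which $n=v(s-t)$ is largest. Since
  $n_s,n_t>n$, we have $w_s\in s+M^{n+1}$ and $w_t\in t+M^{n+1}$, and
  hence $v(w_s-w_t)=n$. By~\eqref{eq:row},
  \begin{equation}\label{eq:difference}
    0=(A\bk)_s-(A\bk)_t=\sum_{u\in S}k_u\bigl(v(w_s-u)-v(w_t-u)\bigr).
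  \end{equation}
  There are three kinds of summands.
  \begin{itemize}
  \item If $u\in s+M^{n+1}$, then $v(w_s-u)>n=v(w_t-u)$. Also $k_u>0$,
    or else $s,u$ would be a closer pair. The summand is positive.
  \item If $u\in t+M^{n+1}$, then $v(w_s-u)=n<v(w_t-u)$. Also $k_u\le0$,
    or else $u,t$ would be a closer pair. The summand is non-negative.
  \item Otherwise $v(w_s-u)$ and $v(w_t-u)$ are both at most
    $v(w_s-w_t)$. By the ultrametric inequality they are equal, and the
    summand is zero.
  \end{itemize}
  The first case occurs for $u=s$. This
  contradicts~\eqref{eq:difference} and proves the claim.

  The equalizing vectors form a subgroup $L$ of $\Z^S$. It is non-zero,
  because it is defined by $|S|-1$ homogeneous linear equations with
  integer coefficients. For $0\ne\bk\in L$, the claim shows that $\bk$
  or $-\bk$ lies in $\N^S$. In particular, projection to any one
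  coordinate embeds $L$ in $\Z$. Therefore $L=\Z\bm$ with $\bm\in\N^S$.
  Dividing $\bm$ by the greatest common divisor of its entries gives an
  element of $L$ again, so this divisor is~$1$.
\end{proof}

\begin{remark}
  Proposition~\ref{prop:sign} replaces
  \cite[Propositions~6.1, 6.5 and~6.7]{FNR}. Its statement also has a
  precedent in matrix theory. For $|S|>1$, the matrix $A$ is strictly
  ultrametric in the sense of Mart\'{\i}nez, Michon and San
  Mart\'{\i}n~\cite{MMS}, and their theorem implies that $A$ is
  invertible and that $A^{-1}\one$ is positive, where
  $\one=(1,\dots,1)$. See also Nabben and Varga~\cite{NV}, and the
  inductive proof of Leinster~\cite[Proposition~2.4.18]{Leinster}. The
  closest-pair argument above is a form of the maximum principle of
  potential theory.
\end{remark}

\subsection{The polynomial of a balanced set}

\begin{definition}\label{def:equalizing}
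  Let $S\subseteq R$ be balanced, let $\bm=(m_s)_{s\in S}$ be the vector
  from Proposition~\ref{prop:sign}, and let $e\ge0$ be the common value
  of the entries of $A\bm$. We put
  \[
    f_S=\prod_{s\in S}(x-s)^{m_s}\qquad\text{and}\qquad
    F_S=\pi^{-e}f_S,
  \]
  and call $f_S$ the \emph{equalizing polynomial} of $S$.
\end{definition}

By Proposition~\ref{prop:sign}, $\bm$ is the only equalizing vector of
positive integers with greatest common divisor~$1$. Thus $f_S$ is the
polynomial of~\cite[Definition~6.8]{FNR}. The next lemma corresponds
to~\cite[Lemma~6.10]{FNR}.

\begin{lemma}\label{lem:values}
  Let $S\subseteq R$ be balanced. Then the following hold.
  \begin{enumerate}
  \item $F_S\in\IntR$, and $F_S(w_s)$ is a unit for every $s\in S$. In
    particular, $\pi^e$ generates the fixed divisor of $f_S$.
  \item If $r\in R$ and $F_S(r)\in M$, then $r\in s+M^{n_s+1}$ for some
    $s\in S$.
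  \end{enumerate}
\end{lemma}

\begin{proof}
  Every $r\in R$ lies in some block $B_s$. By~\eqref{eq:block} and the
  equation $(A\bm)_s=e$,
  \[
    v(F_S(r))=m_s\,v(r-s)+\sum_{t\ne s}a_{s,t}m_t-e
    =m_s\bigl(v(r-s)-n_s\bigr).
  \]
  This is non-negative. It is zero for $r=w_s$, and it is positive only
  if $v(r-s)>n_s$.
\end{proof}

We can now prove~\cite[Theorem~1]{FNR}. Turning the unit values of a
polynomial into linear equations for the exponents of its divisors is a
device from~\cite{RW} and~\cite[Lemma~4.7]{HNR}.

\begin{theorem}\label{thm:construction}
  Let $R$ be a discrete valuation domain with finite residue field, and
  let $S\subseteq R$ be balanced.

  Then $F_S$ is absolutely irreducible in $\IntR$.
\end{theorem}

\begin{proof}
  Let $G$ divide a power of $F_S$. Unique factorization in $K[x]$ gives
  $G=\lambda\prod_{u\in S}(x-u)^{k_u}$ with $\lambda\in K\setminus\{0\}$
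  and integers $k_u\ge0$. By Lemma~\ref{lem:values}(1) and
  Remark~\ref{rem:unit}, each $G(w_s)$ is a unit. By~\eqref{eq:row},
  this says that $(A\bk)_s=-v(\lambda)$ for all $s\in S$. Hence $\bk$ is
  equalizing, and $\bk=\ell\bm$ for an integer $\ell\ge0$ by
  Proposition~\ref{prop:sign}. So $G=\mu F_S^\ell$ with $\mu\in K$, and
  evaluation at any $w_s$ shows that $\mu$ is a unit of $R$. Now apply
  Lemma~\ref{lem:powers}.
\end{proof}

\begin{example}
  The set $S=\{0,1,2\}$ is balanced in $R=\Z_{(2)}$, with blocks $4R$,
  $1+2R$ and $2+4R$. A vector $(k_0,k_1,k_2)$ is equalizing if and only
  if $2k_0+k_2=k_1=k_0+2k_2$. Hence $\bm=(1,3,1)$ and $e=3$, and
  $x(x-1)^3(x-2)/8$ is absolutely irreducible in $\Int(\Z_{(2)})$.
\end{example}

\section{Characterization in the split case}

For the converse, we find one of the polynomials $F_T$ among the
divisors of the powers of a given split polynomial. The same plan is
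followed in~\cite{FNR}, where $T$ comes from a partition constructed
step by step~\cite[Lemma~4.4]{FNR}. Here a maximal choice is enough. The
comparison that ends the proof is the one behind~\cite[Lemma~4.8]{FNR}.

\begin{lemma}\label{lem:maximal}
  Let $F\in\IntR$ be non-constant and split over $K$, with root set
  $S\subseteq R$. Let $T$ be maximal with respect to inclusion among the
  balanced subsets of~$S$.

  Then $F_T$ divides a power of $F$ in $\IntR$.
\end{lemma}

\begin{proof}
  As $T\subseteq S$, the polynomial $F_T$ divides a power of $F$ in
  $K[x]$. Let $r\in R$ with $F_T(r)\in M$. By Lemma~\ref{lem:divides},
  it suffices to show that $F(r)\in M$. By Lemma~\ref{lem:values}(2),
  there is $t\in T$ with $r\in t+M^{n+1}$, where $B=t+M^n$ is the block
  of $t$ with respect to $T$.

  The block $B$ is the union of finitely many, and at least two, residue
  classes of $M^{n+1}$. Suppose that all of them meet $S$. Enlarge $T$
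  by one element of $S$ from each of these classes other than
  $t+M^{n+1}$. The classes of $M^{n+1}$ in $B$ and the remaining blocks
  of $T$ cover $R$, and each of them contains exactly one element of the
  enlarged set. That set is balanced by Remark~\ref{rem:blocks}(2),
  contrary to the maximality of~$T$.

  So there is $b\in B$ such that $b+M^{n+1}$ is disjoint from $S$. Every
  $u\in S$ then satisfies $v(b-u)\le n\le v(r-b)$, and therefore
  \[
    v(r-u)\ge v(b-u).
  \]
  For $u=t$ the inequality is strict, because $v(r-t)>n$. Summing over
  the roots of $F$ with their multiplicities, we obtain
  $v(F(r))>v(F(b))\ge0$.
\end{proof}

\begin{theorem}[Frisch, Nakato and Rissner]\label{thm:char}
  Let $R$ be a discrete valuation domain with finite residue field and
  quotient field $K$. Given a non-empty finite set $S\subseteq R$,
  positive integers $h_s$ for $s\in S$, and $c\in K\setminus\{0\}$, put
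  \[
    f=\prod_{s\in S}(x-s)^{h_s}\qquad\text{and}\qquad F=c^{-1}f.
  \]

  Then $F$ is an absolutely irreducible element of $\IntR$ precisely
  when the following three conditions hold:
  \begin{enumerate}
  \item the set $S$ is balanced,
  \item $f$ equals the equalizing polynomial $f_S$, and
  \item the fixed divisor of $f$ is $cR$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  If the three conditions hold, then $F\approx F_S$ by
  Lemma~\ref{lem:values}(1), and Theorem~\ref{thm:construction} applies.

  Conversely, let $F\in\IntR$ be absolutely irreducible. Since $S$ is
  finite and singletons are balanced, $S$ has a maximal balanced subset
  $T$. Lemmas~\ref{lem:maximal} and~\ref{lem:powers} give
  $F_T\approx F^\ell$, where $\ell\ge1$ because $F_T$ is non-constant.
  Passing to monic polynomials, we get $f_T=f^\ell$. Thus $T=S$, which
  is~(1). The multiplicities of the roots of $f_T$ have greatest common
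  divisor~$1$, so $\ell=1$, which gives~(2). Finally,
  $c^{-1}f\approx F_S=\pi^{-e}f$ yields $cR=\pi^eR$, and this is~(3) by
  Lemma~\ref{lem:values}(1).
\end{proof}

The same lemmas dispose of roots outside $R$, so that we recover the
complete list of~\cite[Corollaries~7.1 and~7.2]{FNR}.

\begin{corollary}
  Up to associates, the non-constant absolutely irreducible elements of
  $\IntR$ that split over $K$ are the following, each listed once:
  \begin{enumerate}
  \item the polynomials $F_S$, where $S\subseteq R$ is balanced, and
  \item the polynomials $ax-1$, where $0\ne a\in M$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  The listed polynomials have different root sets, and
  Theorem~\ref{thm:char} covers the case where all roots lie in $R$. For
  $0\ne a\in M$, the polynomial $G=ax-1$ takes only unit values on $R$.
  A divisor of a power of $G$ has the form $\lambda G^\ell$ with
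  $\lambda\in K$, and $\lambda$ is a unit of $R$ by
  Remark~\ref{rem:unit}. So $G$ is absolutely irreducible by
  Lemma~\ref{lem:powers}.

  Now let $F$ be absolutely irreducible with a root $z\in K\setminus R$,
  and take $a=z^{-1}\in M$. By Lemma~\ref{lem:divides}, $G=ax-1$ divides
  a power of $F$. Hence $G\approx F^\ell$ by Lemma~\ref{lem:powers}, and
  $\ell=1$ because $G$ is linear.
\end{proof}

\end{document}
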